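\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsthm,amssymb,a4wide}

\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\BB{\mathcal{B}}
\def\UU{\mathcal{U}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\tr{\mathrm{tr}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\numberwithin{theor}{section}

\title[Braid groups inside finite Hecke algebras]{An elementary determination of the image of the braid groups inside the finite Iwahori-Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brunat, Magaard and Marin on the image of the braid groups in the semisimple Iwahori-Hecke algebras of type A over a finite field. The only classification it uses is Dickson's list of the finite subgroups of $\PGL_2$. We also correct the statement in characteristic $2$, where self-conjugate partitions give orthogonal groups rather than symplectic ones.
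\end{abstract}

\maketitle

\section{Introduction}

Inside an Iwahori-Hecke algebra of type A over a finite field, the braids form a finite group. Brunat, Magaard and Marin \cite{BMM} showed that, when the algebra is semisimple and a few parameters are excluded, the commutator subgroup of this group is a product of classical groups. Our purpose is to prove this by linear algebra. We begin with the earlier work.

In characteristic $0$, the closure of the image of the braid group was found by Freedman, Larsen and Wang \cite{FLW} and by Marin \cite{MARIN}. Over finite fields, Brunat and Marin \cite{BM} settled the Temperley-Lieb quotient, using the classifications of the linear groups generated by pseudo-reflections or by transvections. The proof in \cite{BMM} starts from \cite{BM} and identifies the image in each remaining irreducible representation by a theorem of Guralnick and Saxl \cite{GS}, which rests on the classification of finite simple groups. This requires one to exclude imprimitive groups, tensor products, alternating groups and subfield groups. The factors are then assembled by means of Goursat's lemma and the automorphisms of the classical groups, and the argument is run a second time for the unitary case. Esterle \cite{EST} extended this method to types B and D. The proof below needs none of these classifications, and it assumes no result of \cite{BM} or \cite{BMM}.

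Here is the statement. Let $B_n$ be the braid group on $n\geq 3$ strands, with Artin generators $s_1,\dots,s_{n-1}$ and commutator subgroup $\BB_n$. Let $\alpha\in\overline{\F}_p^{\times}$ and put
$$
\F=\F_p(\alpha),\qquad k=\F_p(\alpha+\alpha^{-1}),
$$
so that $[\F:k]\leq 2$. The Hecke algebra $H_n$ is $\F B_n$ modulo the relations $(s_i+1)(s_i-\alpha)=0$. If $\alpha$ has order greater than $n$, then $H_n=\prod_{\la\vdash n}\End(V_\la)$. Write $\la'$ for the transpose of $\la$ and $b(\la)$ for its number of diagonal boxes. If $\la=\la'$, put $\nu(\la)=(-1)^{(n-b(\la))/2}$. Let $\mathcal{E}_n$ be the set of non-hook partitions of $n$, totally ordered in any way. For $\la\in\mathcal{E}_n\cup\{[n-1,1]\}$ we define in \S 3 a classical group $G(\la)\subset\GL(V_\la)$. With $N=\dim V_\la$, it is as follows.
\begin{itemize}
\item If $\la\neq\la'$, then
\begin{itemize}
\item $G(\la)=\SL_N(k)$ if $k=\F$;
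\item $G(\la)=\SU_N(\F/k)$ if $k\neq\F$.
\end{itemize}
\item If $\la=\la'$ and $p$ is odd, then
\begin{itemize}
\item $G(\la)=\Sp_N(k)$ if $\nu(\la)=-1$;
\item $G(\la)=\Omega_N^+(k)$ if $\nu(\la)=1$.
\end{itemize}
\item If $\la=\la'$ and $p=2$, then
\begin{itemize}
\item $G(\la)=\Sp_2(k)$ if $n\leq 4$;
\item $G(\la)=\Omega_N^-(k)$ if $n\geq5$, $k\neq\F$ and $N\equiv 2\pmod 4$;
\item $G(\la)=\Omega_N^+(k)$ otherwise.
\end{itemize}
\end{itemize}

\begin{theor}\label{main}
Suppose that the order of $\alpha$ exceeds $n$ and does not belong to $\{2,3,4,5,6,10\}$. Then $\BB_n\to H_n^\times$ factors through the morphism
$$
\Phi_n:\BB_n\longrightarrow G([n-1,1])\times\prod_{\la\in\mathcal{E}_n,\ \la\leq\la'}G(\la)
$$
given by the action on the $V_\la$, and $\Phi_n$ is surjective.
\end{theor}

This is Theorem 1.1 of \cite{BMM}, including the surjectivity, which is made explicit in \S 5 there. There is one difference. For $p=2$, the arXiv version of \cite{BMM}, to which we refer throughout, lists $\Sp_N(k)$ for every self-conjugate $\la$. The factorisation through that larger group follows from ours. But Proposition \ref{quad} exhibits an invariant quadratic form when $n\geq5$, so the image is smaller than $\Sp_N(k)$. The first instance is $[3,2,1]$, which gives $\Omega^+_{16}(k)$.

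The plan is the following. The standard facts that we quote are collected in \S 2. In \S 3 we obtain the factorisation from two involutions of $H_n$. For surjectivity, the starting point is that every non-hook contains the square $[2,2]$. The group $G([2,2])=\SL_2(k)$ therefore singles out a parabolic subgroup in all the non-hook factors at once. The braids in its unipotent radical give rise to a right module over a subalgebra $D$ of a corner $fH_nf$, where $f$ is an idempotent of $H_4$. In \S 4 we show that it is enough for this module to be as large as possible, and we find generators of $fH_nf$. In \S 5 we construct nonzero elements of the module on five strands and deduce that $D=fH_nf$. The induction on $n$ thus takes place in an associative algebra. It yields the whole direct product, for all types of classical groups together. The same argument with $[2,1]$ in place of $[2,2]$ handles the Burau representation $V_{[n-1,1]}$.

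Filling out two opposite unipotent radicals is a known way to show that a monodromy group is large. Venkataramana \cite{VENKY} used it for the Burau representation at roots of unity, and unipotent radicals are used similarly by Nesterov \cite{NEST} for Gassner representations modulo $p$. What we add is the use of the block $[2,2]$ and of the algebra $fH_nf$ to treat the whole Hecke algebra in this way. Apart from the correction above, the conclusions of \S 3 come from \cite{BMM}, and the sign $\nu(\la)$ goes back to \cite{MARIN}. The use of Dickson's theorem on three strands follows \cite{BM}.

\section{Preliminaries on braid groups and classical groups}

From now on $\alpha$ is as in Theorem \ref{main}. Its order is at least $7$ and divides $|k|-1$ or $|k|+1$, so $|k|\geq7$. We regard $H_j$ as a subalgebra of $H_n$ for $j\leq n$, and write $\Gamma_n$ for the image of $\BB_n$ in $H_n^\times$. Recall that $\BB_n$ consists of the braids of exponent sum $0$, and that it is perfect for $n\geq5$ \cite{GORINLIN}.

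We use Hoefsmit's model (see \cite[\S 10.1]{GP} and \cite[Ch.~3]{MATHAS}). The standard tableaux of shape $\la$ form a basis of $V_\la$, and
$$
s_i\T=\gamma_d\,\T+(1+\gamma_d)\,\T^{(i)},\qquad \gamma_d=\frac{\alpha-1}{1-\alpha^{-d}}.
$$
Here $d$ is the content (column minus row) of $i+1$ in $\T$ minus the content of $i$. The tableau $\T^{(i)}$ is $\T$ with $i$ and $i+1$ exchanged, and is read as $0$ if it is not standard. If it is standard, then $2\leq|d|\leq n-1$, and so
\begin{equation}\label{block}
\text{the matrices of $s_i$ and $s_i^{-1}$ on the plane $\langle\T,\T^{(i)}\rangle$ have no zero entry.}
\end{equation}
The eigenvalues of $s_i$ on this plane are $\alpha$ and $-1$.

A \emph{predecessor} of $\la$ is a partition obtained from $\la$ by deleting one box. Sorting tableaux by the position of $n$ gives the branching rule: as an $H_{n-1}$-module, $V_\la$ is the direct sum of the $V_\mu$ over the predecessors $\mu$ of $\la$. A partition of size at least $3$ is determined by its set of predecessors.

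We need two facts about finite groups.
\begin{itemize}
\item[(G1)] (Dickson; see \cite[Theorem 2.47]{DDT}.) A finite irreducible subgroup of $\PGL_2(\overline{\F}_p)$ is dihedral, or isomorphic to $\mathfrak{A}_4$, $\mathfrak{S}_4$ or $\mathfrak{A}_5$, or conjugate to $\PSL_2(k_0)$ or $\PGL_2(k_0)$ for a finite field $k_0$.
\item[(G2)] For $|k|\geq4$, the groups $\SL_N$, $\SU_N$, $\Sp_N$ ($N\geq2$) and $\Omega_N^\pm$ ($N\geq6$) over $k$ are quasi-simple \cite[Ch.~3]{WILSON}. Each is generated by the unipotent radicals of any two opposite proper parabolic subgroups.
\end{itemize}
The second half of (G2) follows from the first. The two radicals and their common Levi subgroup generate the group, so the radicals generate a normal subgroup, which is not central.

\section{The main factorisation}

We first dispose of the hooks, by the same comparison of bases as in \cite[\S 3]{BMM}.

\begin{lemma}\label{hooks}
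As $\BB_n$-modules, $V_{[n-r,1^r]}\simeq\Lambda^rV_{[n-1,1]}$.
\end{lemma}
\begin{proof}
Let $v_I$ be the hook tableau whose entries below the first row form the set $I=\{i_1<\dots<i_r\}$, and put $v_i=v_{\{i\}}$. Identify $v_I$ with $v_{i_1}\wedge\dots\wedge v_{i_r}$. We claim that $\Lambda^rs_i=\alpha^{r-1}s_i$. If $I$ contains neither of $i,i+1$, both sides multiply $v_I$ by $\alpha^r$. If it contains both, they multiply $v_I$ by $-\alpha^{r-1}$. If it contains only $i$, or only $i+1$, then $d=i$, respectively $d=-i$, whatever the rest of $I$ may be, and again the two sides agree. The scalar $\alpha^{r-1}$ disappears on $\BB_n$.
\end{proof}

The defining relations show that $H_n$ has an $\F$-linear anti-involution $*$ with $s_i^*=-\alpha s_i^{-1}$. If $k\neq\F$, let $x\mapsto\bar x$ be the conjugation of $\F/k$, so that $\bar\alpha=\alpha^{-1}$. In that case $H_n$ also has a semilinear automorphism $\tau$ of order $2$ with $\tau(s_i)=-\alpha^{-1}s_i$, and $\tau$ commutes with $*$. Both maps preserve every $H_j$ and exchange the two blocks of $H_2$. By induction and the branching rule, both send the block $\End(V_\la)$ to $\End(V_{\la'})$.

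Let $A_n$ be the algebra of fixed points of $\tau$ if $k\neq\F$, and let $A_n=H_n$ if $k=\F$. Then
\begin{equation}\label{form}
H_n=\F\otimes_kA_n,\qquad \Gamma_n\subset\{g\in A_n\mid g^*g=1\},
\end{equation}
the inclusion holding because the elements of $\BB_n$ have exponent sum $0$. The algebra $A_n$ is a product of $*$-stable factors $A_\la=A_{\la'}$, one for each set $\{\la,\la'\}$. There are three kinds.
\begin{itemize}
\item If $\la\neq\la'$ and $k=\F$, then $A_\la=\End(V_\la)\times\End(V_{\la'})$ and $*$ exchanges the factors. Projection identifies $\{g\in A_\la\mid g^*g=1\}$ with $\GL(V_\la)$.
\item If $\la\neq\la'$ and $k\neq\F$, projection identifies $A_\la$ with $\End(V_\la)$. There $*$ becomes a semilinear anti-involution, so it is the adjunction for a nondegenerate hermitian form.
\item If $\la=\la'$, then $A_\la$ is central simple over the finite field $k$. Hence $A_\la=\End_k(W_\la)$ with $V_\la=\F\otimes_kW_\la$, and $*$ is the adjunction for a nondegenerate symmetric or skew-symmetric form $(\ |\ )$ on $W_\la$. We extend this form bilinearly to $V_\la$.
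\end{itemize}

\begin{lemma}\label{sign}
If $\la=\la'$, then $(v|w)=\nu(\la)(w|v)$ for all $v,w\in V_\la$.
\end{lemma}
\begin{proof}
We use induction on the size $n$ of $\la$, starting from $n=1$. If $\la$ has a self-conjugate predecessor $\mu$, then $\nu(\mu)=\nu(\la)$. The subspace $V_\mu$ is nondegenerate because its projector is fixed by $*$, and the claim follows.

Otherwise choose any predecessor $\mu$. Then $\rho=\mu\cap\mu'$ is self-conjugate of size $n-2$, and $\nu(\rho)=-\nu(\la)$. The $\rho$-isotypic component of $V_\la$ is nondegenerate. It has the form $V_\rho\otimes P$, where $P$ is a plane with a basis indexed by $\mu,\mu'$ on which $s_{n-1}$ acts as in \eqref{block}. By Schur's lemma, the form on it is the tensor product of the form on $V_\rho$ and a bilinear form on $P$. Both basis vectors of $P$ are isotropic, since $*$ exchanges the blocks $\mu$ and $\mu'$. The $(-1)$-eigenline of $s_{n-1}$ is a third isotropic line, since $s_{n-1}$ multiplies the form by $-\alpha\neq1$. So the form on $P$ is alternating, and the sign changes as required.
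\end{proof}

The next proposition applies when $\nu(\la)=1$, and also whenever $p=2$.

\begin{prop}\label{quad}
Let $n\geq5$ and $\la=\la'$, and suppose that $(\ |\ )$ is symmetric. Then it is the polar form of a $\BB_n$-invariant quadratic form $Q$ on $W_\la$. The type of $Q$ is $+$ if $k=\F$, and $(-1)^{N/2}$ if $k\neq\F$.
\end{prop}
\begin{proof}
The idempotent $\eps_i=(s_i+1)/(\alpha+1)$ satisfies $\eps_i^*=1-\eps_i$. Hence the quadratic form $Q_i(v)=(v|\eps_iv)$ on $V_\la$ has polar form $(\ |\ )$, vanishes on both eigenspaces of $s_i$, and satisfies $Q_i\circ s_i=-\alpha Q_i$. If $|i-j|\geq2$, then $Q_i-Q_j$ is additive and vanishes on the common eigenspaces of $s_i$ and $s_j$, which span $V_\la$. So $Q_i=Q_j$. As $n\geq5$, all the $Q_i$ are therefore equal to a single form $Q$, which is $\BB_n$-invariant.

The two eigenspaces of $s_1$ are complementary and totally singular, so they have dimension $N/2$. This gives the type when $k=\F$. If $k\neq\F$, then $\tau(\eps_1)=1-\eps_1$, so the conjugation of $\F\otimes_k W_\la$ exchanges these eigenspaces. Thus $v\mapsto v+\bar v$ is a $k$-linear bijection $\eps_1V_\la\to W_\la$, and $Q(v+\bar v)=(\bar v|v)$. The right-hand side is a nondegenerate hermitian form in $N/2$ variables. So $Q$ takes values in $k$ on $W_\la$, and is an orthogonal sum of $N/2$ anisotropic planes.
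\end{proof}

The following count serves only to show that the type is always $+$ when $p$ is odd.

\begin{lemma}\label{four}
If $n\geq5$ and $\la=\la'\in\mathcal{E}_n$ has $\nu(\la)=1$, then $4$ divides $N$.
\end{lemma}
\begin{proof}
For $j\geq1$, let $w_j$ be the number of hook lengths of $\la$ divisible by $2^j$. It is even, since the diagonal hooks have odd length and the others come in pairs. It is also the number of rim hooks of length $2^j$ that can be successively removed from $\la$ \cite[\S 2.7]{JK}. By the hook formula, the $2$-adic valuation of $N$ is $\sum_{j\geq1}(\lfloor n/2^j\rfloor-w_j)$, a sum of nonnegative terms.

Suppose that this sum is at most $1$. Then only one of the $\lfloor n/2^j\rfloor$ is odd, so $n=2^r+\delta$ with $r\geq2$ and $\delta\in\{0,1\}$. The term $j=r$ equals $1$, which forces $w_{r-1}=2$. A rim hook contains at most one diagonal box, so $b(\la)\leq2+\delta$. But $\nu(\la)=1$ means $b(\la)\equiv\delta\pmod4$. Hence $b(\la)\leq1$ and $\la$ is a hook, a contradiction.
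\end{proof}

We can now define $G(\la)$ for $\la\in\mathcal{E}_n\cup\{[n-1,1]\}$. If $\la\neq\la'$, it is $\SL(V_\la)$ or $\SU(V_\la)$, according as $k=\F$ or not. For $[2,1]$ and $[2,2]$, it is $\SL(W_\la)=\Sp_2(k)$. The remaining self-conjugate $\la$ contain $[3,2,1]$, so that $N\geq16$. For these, $G(\la)$ is the commutator subgroup $\Omega(W_\la,Q)$ of the orthogonal group if Proposition \ref{quad} applies, and $\Sp(W_\la)$ otherwise. This is the list of the introduction.

The image of $\BB_n$ on $V_\la$ lies in $G(\la)$, because $\BB_n$ is a commutator subgroup and is perfect for $n\geq5$. By \eqref{form}, the action of an element of $\BB_n$ on $V_\la$ determines its action on $V_{\la'}$. Together with Lemma \ref{hooks}, this proves that $\BB_n\to H_n^\times$ factors through $\Phi_n$.

From now on we view $G(\la)=G(\la')$ as a subgroup of $A_\la^\times$, hence of $A_n^\times$, acting trivially on every $V_\mu$ with $\mu\neq\la,\la'$.

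\section{Generation lemmas}

The first lemma is the only inductive step in the proof of surjectivity.

\begin{lemma}\label{corner}
Let $1-f$ be the central idempotent of the block $[2,2]$ of $H_4$, and let $n\geq6$. Then the algebra $fH_nf$ is generated by $E=fH_{n-1}f$ and $s_{n-1}Es_{n-1}^{-1}$.
\end{lemma}
\begin{proof}
Put $s=s_{n-1}$, which commutes with $f$. The space $fV_\mu$ is spanned by the tableaux in which $1,2,3,4$ do not form a square. It is nonzero for every partition $\mu\neq[2,2]$ of size at least $4$. We have $fH_nf=\prod_{\la\vdash n}\End(fV_\la)$, and likewise for $E$. By the density theorem, it suffices to show that the $fV_\la$ are absolutely irreducible and pairwise non-isomorphic over the algebra generated by $E$ and $sEs^{-1}$.

As an $E$-module, $fV_\la$ is the sum of the pairwise non-isomorphic absolutely irreducible modules $fV_\mu$, where $\mu$ runs over the predecessors of $\la$. So this $E$-module already determines $\la$.

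Let $Y\neq0$ be a subspace of $fV_\la$ stable under $E$ and $sEs^{-1}$, after any extension of scalars. Both $Y$ and $s^{-1}Y$ are $E$-stable, so each is a sum of some of the $fV_\mu$ and is spanned by tableaux. Suppose that $fV_\mu\subset Y$, and let $\tilde\mu$ be another predecessor with $\mu\cap\tilde\mu\neq[2,2]$. Choose a tableau $\T\in fV_\mu$ in which $1,\dots,n-2$ fill $\mu\cap\tilde\mu$. By \eqref{block}, the vector $s^{-1}\T$ involves both $\T$ and $\T^{(n-1)}$, so $s^{-1}Y$ contains both. Their span is $s$-stable, hence lies in $Y$. Since $\T^{(n-1)}\in fV_{\tilde\mu}$, we get $fV_{\tilde\mu}\subset Y$.

The only pair with $\mu\cap\tilde\mu=[2,2]$ is $[3,2],[2,2,1]$, for $\la=[3,2,1]$, and there we can pass through the third predecessor $[3,1,1]$. Thus $Y=fV_\la$.
\end{proof}

In the rest of this section we work in either of two settings.
\begin{itemize}
\item[(I)] $m=3$, $\kappa=[2,1]$, $n\geq4$, and $X=\{[n-1,1],[2,1^{n-2}]\}$.
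\item[(II)] $m=4$, $\kappa=[2,2]$, $n\geq5$, and $X$ is the set of all partitions of $n$.
\end{itemize}
In each of them we make the assumption
\begin{equation}\label{hyp}
G(\kappa)\subset\Gamma_m,
\end{equation}
which will be checked at the end of \S 5. Let $H$ be the quotient $\prod_{\la\in X}\End(V_\la)$ of $H_n$, and let $A$, $\Gamma$ and $S$ be the images in $H$ of $A_n$, $\Gamma_n$ and $G(\kappa)$. Elements of $H_n$ and their images in $H$ are denoted by the same letters. Let $G\subset A^\times$ be the product of the distinct groups $G(\la)$ with $\la\in X$ and $\la\supset\kappa$. Our goal is to show that $G\subset\Gamma$.

Choose matrix units $e_{ij}$ in $A_\kappa\simeq M_2(k)$, and put $e=e_{11}$ and $f=1-e_{11}-e_{22}$. The idempotent $f$ is central in $H_m$, and
$$
S=\Big\{f+\sum a_{ij}e_{ij}\ \Big|\ (a_{ij})\in\SL_2(k)\Big\}\subset\Gamma.
$$
Since $g^*=g^{-1}$ on $S$, we have $e_{12}^*=-e_{12}$ and $e_{21}^*=-e_{21}$, whence $e^*=e_{22}$ and $f^*=f$. For $t\in k^\times$, put $h_t=te+f+t^{-1}e^*\in S$. Let
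$$
\UU=1+eHf+fHe^*+eHe^*
$$
be the group of block upper unitriangular elements for the decomposition $1=e+f+e^*$. The map $\pi(g)=egf$ is a homomorphism from $\UU$ to the additive group $eHf$. Define
$$
M=\pi(\Gamma\cap\UU)\subset eAf,\qquad D=\{d\in fHf\mid(\F M)d\subset\F M\},
$$
where $\F M$ is the $\F$-span of $M$. Then $D$ is an $\F$-algebra with unit $f$.

\begin{lemma}\label{stable}
\begin{enumerate}
\item[(i)] $M$ is a $k$-subspace of $eAf$.
\item[(ii)] If an invertible element $h=ce+d+c'e^*$, with $c,c'\in\F^\times$ and $d\in fHf$, normalises $\Gamma$, then $d\in D$.
\item[(iii)] $D$ contains $fH_m$.
\item[(iv)] For $j>m$, conjugation by $s_j$ preserves $M$ and $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element $h$ as in (ii) normalises $\Gamma\cap\UU$, and $\pi(h^{-1}gh)=c^{-1}\pi(g)d$. This proves (ii), and taking $h=h_t$ proves (i).

By \eqref{hyp}, $G(\kappa)$ is the subgroup of $\Gamma_m$ acting trivially outside the block $\kappa$. So every $b\in B_m$ normalises it, and permutes the $|k|+1$ lines of $V_\kappa$ fixed by its Sylow $p$-subgroups. As $\SL_2(k)$ is doubly transitive on these lines, there is $g\in G(\kappa)$ such that $gb$ preserves both $eV_\kappa$ and $e^*V_\kappa$. Then $gb=ce+fb+c'e^*$ for some scalars $c,c'$, and $fb\in D$ by (ii). This proves (iii).

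Finally, for $j>m$ the element $s_j$ normalises $\Gamma$ and commutes with $e$, $f$ and $e^*$, which gives (iv).
\end{proof}

\begin{lemma}\label{criterion}
If $\F M=eHf$, then $G\subset\Gamma$.
\end{lemma}
\begin{proof}
Since $eHf=\F\otimes_keAf$, Lemma \ref{stable}(i) gives $M=eAf$. Let $R=G\cap\UU$. In each factor $G(\la)$, this is the unipotent radical of the stabiliser of the flag $eV_\la\subset(e+f)V_\la$. This stabiliser is a proper parabolic subgroup. Indeed, when there is a form, $(e+f)V_\la$ is the orthogonal of $eV_\la$. When there is a quadratic form, it vanishes on $eV_\la$, because it is invariant under every $h_t$. Conjugation by $f+e_{12}-e_{21}\in S$ takes $R$ to the product of the opposite radicals. By (G2), it is therefore enough to prove $R\subset\Gamma$.

Elements of $\UU$ act trivially on $V_\la$ if $\la\not\supset\kappa$, so $\Gamma\cap\UU\subset R$ by \S 3. As $\pi(R)\subset eAf=M$, it remains to show that $\Gamma$ contains $R\cap\ker\pi$.

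By the relation $g^*g=1$, an element of $R$ has the form $1+a-a^*+c$, with $a\in eAf$, $c\in eAe^*$ and $c+c^*+aa^*=0$. The commutator of two such elements, with images $a$ and $b$ under $\pi$, is $1+ba^*-ab^*$. Here $a$ and $b$ can be chosen freely with both elements in $\Gamma$. Since $fV_\la\neq0$ for all $\la\in X$, we have $AfA=A$, so the products $ba^*$ generate $eAe^*$ additively. Hence
$$
1+d-d^*\in\Gamma\quad\text{for all }d\in eAe^*.
$$

Now let $1+c\in R\cap\ker\pi$, so that $c^*=-c$. It suffices to write $c=d-d^*$ with $d\in A$, since $d$ may then be replaced by $ede^*$. We do this in each $A_\la$. If $p$ is odd or $\la\neq\la'$, the centre of $A_\la$ contains an element $\theta$ with $\theta+\theta^*=1$, and $d=\theta c$ will do. Otherwise $1+c$ preserves $Q$, which gives $(w|cw)=0$ for all $w\in W_\la$. The alternating form $(w|cw')$ is then the difference between some bilinear form $(w|dw')$ and its transpose, and $c=d-d^*$.
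\end{proof}

\section{Proof of the main theorem}

We keep the notation of \S 4 and the assumption \eqref{hyp}. First we construct nonzero elements of $M$, by comparing the diagonal tori of two copies of $\SL_2(k)$ that share a root subgroup.

\begin{lemma}\label{seed}
Consider setting {\rm(I)}, or setting {\rm(II)} with $n=5$. If $\la\in X$ contains $\kappa$, then $M$ contains an element of the image of $H_{m+1}$ that is nonzero on $V_\la$.
\end{lemma}
\begin{proof}
Put $V=V_\la$ and $s=s_m$. In these cases, $\la$ and $\la'$ are the only members of $X$ containing $\kappa$, and $V_\kappa$ occurs once in each of $V_\la$ and $V_{\la'}$. So $U=(1-f)V$ is a plane, spanned by two tableaux. For each of these tableaux $\T$ we have $\T^{(m)}\in fV$, and $\T^{(m)}\neq0$ for at least one of them. By \eqref{block}, both maps $(1-f)s^{\pm1}:U\to U$ are bijective, and $(1-f)s^{-1}fV\neq0$.

Let $x$ be a nonzero nilpotent element of $A_\kappa$. Then $1+kx\subset S$ and $x^*=-x$. On $V$ we have $x(v)=\varphi(v)u$, where $u\in U$ and $\ker\varphi=\F u\oplus fV$. As $x$ varies, the line $\F u$ takes $|k|+1$ values.

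Choose such an element $x_0$, with data $u_0,\varphi_0$, for which $(1-f)s^{-1}fV\not\subset\F u_0$. This excludes at most one line. Then $y=sx_0s^{-1}$ satisfies $1+ky\subset\Gamma$ and $y^*=-y$, and $yf\neq0$ on $V$. Next choose $x$ such that
$$
c=\tr_V(xy)=\varphi(su_0)\,\varphi_0(s^{-1}u)\neq0.
$$
This is possible, because each factor vanishes for at most one line $\F u$. Since $(xy)^*=yx$, the trace of $xy$ on $V_{\la'}$ is also $c$. If $k\neq\F$, that trace equals $\bar c$ as well, because $\tau$ fixes $xy$. So $c\in k$ in all cases. After conjugating $x$ and $y$ by an element of $S$ and rescaling them by elements of $k^\times$, we may assume that $x=e_{12}$ and $c=1$.

The elements $x$ and $y$ have rank one on $V_\la$ and $V_{\la'}$, and vanish on the other blocks of $H$. Hence $x^2=y^2=0$, $xyx=x$ and $yxy=y$. In other words, $xy,x,y,yx$ are $2\times2$ matrix units. Fix $t\in k\setminus\{0,1\}$. The copy of $\SL_2(k)$ generated by $1+kx$ and $1+ky$ lies in $\Gamma$ and contains
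$$
h=1+(t-1)xy+(t^{-1}-1)yx.
$$
We have $xy\in eH$ and $xye=xyxe_{21}=e$. Likewise $yx\in He^*$ and $e^*yx=e^*$. So $h$ is block upper triangular, with the same diagonal blocks as $h_t$. Therefore $h_t^{-1}h\in\Gamma\cap\UU$, and
$$
\pi(h_t^{-1}h)=(1-t^{-1})\,xyf.
$$
On $V$, the map $y$ has rank one, $xy\neq0$ and $yf\neq0$. So $xyf\neq0$ on $V$.
\end{proof}

\begin{prop}\label{full}
In both settings, \eqref{hyp} implies $\F M=eHf$, and hence $G\subset\Gamma$.
\end{prop}
\begin{proof}
The last assertion is Lemma \ref{criterion}. Recall that $eHf=\bigoplus_{\la\in X}\Hom(fV_\la,eV_\la)$.

\emph{Setting} (I). Let $\la=[n-1,1]$. The element $fs_1\in D$ acts as $\alpha$ on $fV_\la$ and as $-1$ on $fV_{\la'}$, so $\F M$ is the direct sum of its two components. As $eV_\la$ is a line, the $\la$-component is a space of linear forms on $fV_\la=\langle v_4,\dots,v_n\rangle$, in the notation of Lemma \ref{hooks}. By Lemma \ref{seed} it contains a nonzero form coming from $H_4$, which must be a multiple of the coordinate form of $v_4$. For $j\geq4$, the element $s_j$ is scalar on $eV_\la$, so the component is stable under composition with $s_j$, by Lemma \ref{stable}(iv). By \eqref{block} it then contains the coordinate forms of $v_5,\dots,v_n$ in turn. The same argument applies to $\la'$.

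\emph{Setting} (II), $n=5$. The spaces $eV_{[3,2]}$ and $eV_{[2,2,1]}$ are lines, while $fV_{[3,2]}=V_{[3,1]}$ and $fV_{[2,2,1]}=V_{[2,1,1]}$. So $eHf$ is the sum of two non-isomorphic simple right $H_4$-modules. By Lemma \ref{stable}(iii), $\F M$ is a submodule. By Lemma \ref{seed}, it projects nontrivially to both summands. Hence $\F M=eH_5f$, and consequently $G([3,2])\subset\Gamma_5$.

\emph{Setting} (II), $n\geq6$. We first show that $fH_5f\subset D$. Let $z$ be the sum of the central idempotents of the hook blocks of $H_5$, so that $zf=z$. Let $g\in\Gamma_5$. Since $G([3,2])\subset\Gamma_5$, we can cancel the non-hook component of $g$, and we find $1+z(g-1)\in\Gamma_5$. By Lemma \ref{stable}(ii), $z(g-1)\in D$. By Lemma \ref{stable}(iii), $D$ then contains the span $J$ of all the elements $z(g-1)s_1^i$. As $B_5=\BB_5\langle s_1\rangle$, this span is a two-sided ideal of $H_5$. It is the sum of the hook blocks on which $\BB_5$ acts nontrivially, namely those of dimension greater than $1$. Thus $fH_5f/J$ is the product of the algebras $\End(fV_\mu)$ for
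$$
\mu=[5],\ [3,2],\ [2,2,1],\ [1^5].
$$
These $fV_\mu$ are the distinct simple $H_4$-modules $V_{[4]}$, $V_{[3,1]}$, $V_{[2,1,1]}$, $V_{[1^4]}$. Hence $fH_5f=J+fH_4\subset D$.

Lemmas \ref{corner} and \ref{stable}(iv) now give $fH_jf\subset D$ for $j=6,\dots,n$ in turn. Since $\Gamma_5\subset\Gamma_n$, the case $n=5$ gives $eH_5f\subset\F M$. Finally $1\in H_5fH_5$, so the products in $eH_5f\cdot fH_nf$ span $eH_nf$. Therefore $\F M=eH_nf$.
\end{proof}

It remains to check \eqref{hyp} in the two settings and to conclude.

\begin{proof}[Proof of Theorem \ref{main}]
The factorisation was proved in \S 3.

\emph{Three strands.} The image of $B_3$ in $\PGL(V_{[2,1]})$ is absolutely irreducible. It is generated by two elements whose order is that of $-\alpha$, which is at least $6$ by hypothesis. So it is not dihedral, and it is none of $\mathfrak{A}_4$, $\mathfrak{S}_4$, $\mathfrak{A}_5$. By (G1), it is conjugate to $\PSL_2(k_0)$ or $\PGL_2(k_0)$ for some $k_0$. This field contains $\tr(s_1)^2/\det(s_1)=2-\alpha-\alpha^{-1}$, so $k\subset k_0$. The projective image of $\Gamma_3\subset\SL_2(k)$ is therefore isomorphic to $\PSL_2(k_0)$, and comparing orders shows that it is all of $\PSL_2(k)$. As $\SL_2(k)$ is perfect, $\Gamma_3=G([2,1])$.

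This is the theorem for $n=3$, and it is \eqref{hyp} in setting (I). By Proposition \ref{full}, $\Gamma_n$ projects onto $G([n-1,1])$ for all $n\geq4$.

\emph{Four strands.} The group $\Gamma_4$ projects onto $G([3,1])$, and the kernel $K$ lies in $G([2,2])$ by \S 3. It also projects onto $G([2,2])$, because $V_{[2,2]}$ restricts to $V_{[2,1]}$. So $K$ is normal in $G([2,2])$, and $G([2,2])/K$ is a quotient of the quasi-simple group $G([3,1])$. Every nontrivial quotient of the latter has order divisible by $|k|^3$, which does not divide $|\SL_2(k)|$. Hence $K=G([2,2])$. This is the theorem for $n=4$, and it is \eqref{hyp} in setting (II).

\emph{Five or more strands.} The partitions of $n$ containing $[2,2]$ are exactly the members of $\mathcal{E}_n$. By Proposition \ref{full}, the image of $\Phi_n$ contains $1\times\prod_{\la\in\mathcal{E}_n,\,\la\leq\la'}G(\la)$. It also projects onto the first factor $G([n-1,1])$, so $\Phi_n$ is surjective.
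\end{proof}

\begin{thebibliography}{99}

\bibitem{BMM} O. Brunat, K. Magaard, I. Marin, \emph{Image of the braid groups inside the finite Iwahori-Hecke algebras}, arXiv:1401.0913; published in J. Reine Angew. Math. 733 (2017).

\bibitem{BM} O. Brunat, I. Marin, \emph{Image of the braid groups inside the finite Temperley-Lieb algebras}, Math. Z. 277 (2014); arXiv:1203.5210.

\bibitem{DDT} H. Darmon, F. Diamond, R. Taylor, \emph{Fermat's Last Theorem}, in Current Developments in Mathematics 1995, International Press.

\bibitem{EST} A. Esterle, \emph{Image of the Artin groups of classical types inside the finite Iwahori-Hecke algebras}, J. Algebra 514 (2018), 145--198.

\bibitem{FLW} M. Freedman, M. Larsen, Z. Wang, \emph{The two-eigenvalue problem and density of Jones representation of braid groups}, Comm. Math. Phys. 228 (2002), 177--199.

\bibitem{GP} M. Geck, G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori-Hecke algebras}, Oxford University Press, 2000.

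\bibitem{GORINLIN} E. A. Gorin, V. Ya. Lin, \emph{Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids}, Math. USSR Sb. 7 (1969), 569--596.

\bibitem{GS} R. Guralnick, J. Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra 268 (2003), 519--571.

\bibitem{JK} G. James, A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{MARIN} I. Marin, \emph{L'alg\`ebre de Lie des transpositions}, J. Algebra 310 (2007), 742--774.

\bibitem{MATHAS} A. Mathas, \emph{Iwahori-Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series 15, Amer. Math. Soc., 1999.

\bibitem{NEST} S. Nesterov, \emph{Mod $p$ monodromy of cyclic covers of the projective line}, arXiv:2604.27391.

\bibitem{VENKY} T. N. Venkataramana, \emph{Image of the Burau representation at $d$-th roots of unity}, Ann. of Math. 179 (2014), 1041--1083.

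\bibitem{WILSON} R. A. Wilson, \emph{The finite simple groups}, Graduate Texts in Mathematics 251, Springer, 2009.

\end{thebibliography}

\end{document}
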